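# A continuous 3k−3+b theorem: real sets with doubling less than 10/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let A ⊂ ℝ be compact, with |A+A| = 3|A|+b and 0 ≤ b < |A|/3. We prove that A lies either in one interval of length at most 2|A|+2b, or in two intervals of total length at most |A|+b. Both bounds and the range of b are best possible. This is the real-line form of Freiman's 3k−3+b conjecture, previously known only for very small b/|A|.

## 1. Introduction

We write |·| for Lebesgue measure. Ruzsa [Ru] and de Roton [dR] proved the continuous form of Freiman's 3k−4 theorem: if |A+A| < 3|A|, then A lies in an interval of length |A+A|−|A|. At doubling 3 a second structure appears, namely two intervals arbitrarily far apart.

For integers, Freiman conjectured what happens next (see [Fr, Ji]). Let k be large, and suppose that a set of k integers has 3k−3+b sums, where 0 ≤ b < k/3−2. Then it should lie either in a progression of 2k−1+2b terms, or in two progressions with a common difference and k+b terms in total. Jin [Ji] proved this for b ≤ εk, with an unspecified ε > 0.

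We prove the real-line statement in its entire range.

**Theorem 1.** *Let A ⊂ ℝ be compact, with |A+A| = 3|A|+b and 0 ≤ b < |A|/3. Then at least one of the following holds.*

1. *A lies in an interval of length at most 2|A|+2b.*
2. *A ⊂ I∪J for closed intervals I, J with |I|+|J| ≤ |A|+b, and I+I, I+J, J+J are pairwise disjoint.*

Theorem 1 follows from an inequality valid for all compact sets. A *gap* of A is a bounded component of ℝ∖A. Let w(A) be diam A minus the length of the longest gap, or diam A if there is no gap. Equivalently, w(A) is the least total length of two intervals covering A.

**Theorem 2.** *Every nonempty compact A ⊂ ℝ of diameter D satisfies*

$$|A+A|\ \ge\ 2|A|+\min\Big\{\tfrac43|A|,\ \ D-|A|,\ \ \tfrac12D,\ \ w(A)\Big\}.$$

To deduce Theorem 1, let min A = 0 and suppose D > 2|A|+2b. The first three terms in the minimum exceed |A|+b, so w(A) ≤ |A|+b. Hence A ⊂ [0,x]∪[D−y,D] with x+y ≤ |A|+b < D/2, and the three sums are disjoint.

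### Sharpness

* Let A = [0,α]∪{α+b, D}, with 0 ≤ b ≤ α and D > 2α+2b. Then |A+A| = 3α+b. Alternative 1 fails, and w(A) = α+b.
* Let A = {0}∪[q,q+1]∪[2q,2q+2], with 2 ≤ q < 3. Then |A| = 3 and |A+A| = q+7, so b = q−2. Alternative 2 fails because w(A) = q+2, and diam A = 2|A|+2b.
* Let A = {0,q,2q}+[0,1], with q ≥ 2. Then |A+A| = (10/3)|A|, while diam A and w(A) tend to infinity with q.

So each bound is attained for every b in the range, and the theorem fails at b = |A|/3.

### Previous results

Candela and de Roton [CdR, §4] obtained these bounds for b ≤ 10⁻⁴|A|, by transferring a theorem of Serra and Zémor from ℤ/pℤ to the circle. The strongest input for that method that I know of is due to Grynkiewicz [Gr], and has the constant 10⁻² in place of 10⁻⁴. Reaching 1/3 in this way would require open cases of the 3k−4 conjecture in the circle.

Eberhard, Green and Manners [EGM], van Hintum and Keevash [vHK], and Jing and Mudgal [JM] describe sets with doubling up to about 4, but their descriptions do not give the exact bounds above. Franchi, Gowers and Yip [FGY] recently proved the sharp inequality

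$$|A+A|\ge 4|A|-2\max_I\,\big(2|A\cap I|-|I|\big),$$

where I ranges over intervals. It finds one interval on which A is dense, but does not locate the rest of A.

### Method

We use Ruzsa's reduction modulo the diameter, and a decomposition of A into *runs*, which are the maximal left-balanced intervals of [FGY]. Lemma 3 is Ruzsa's. Lemmas 6(a) and 9(a) come from [FGY] and are reproved here. There are three new steps.

* A counterexample cannot have two points at distance D/2. Because of this, an approximate bound on w(A) improves itself to the exact one (§2).
* If, modulo D, one run carries more than two thirds of the measure, then the approximate bound holds (§4).
* Such a run exists, after removing one end of A if necessary (§§5–6).

The only external result used is the inequality of Raikov [Ra] and Kneser [Kn]: for nonempty compact U, V ⊂ ℝ/hℤ, with the measure of total mass h,

$$|U+V|\ge\min(h,\ |U|+|V|).\tag{1}$$

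## 2. Reduction modulo the diameter

**Lemma 3** (Ruzsa). *If U, Q ⊂ ℝ are nonempty and compact and diam U ≤ diam Q, then*

$$|Q+U|\ge |U|+\min(\operatorname{diam}Q,\ |Q|+|U|).$$

*Proof.* We may assume h = diam Q > 0. The set Q+U contains two translates of U that differ by h. Reducing it modulo h therefore loses measure at least |U|. The reduction preserves the measures of Q and U, so (1) gives the claim. ∎

Call a set *simple* if it is a nonempty finite union of compact intervals of positive length. For nonempty compact A, the set A_ε = A+[0,ε] is simple and w(A_ε) ≥ w(A). As ε → 0, its measure, its diameter and the measure of its sumset converge to those of A. It therefore suffices to prove Theorem 2 for simple sets.

For a simple set A, translated so that min A = 0, put

$$\alpha=|A|,\qquad D=\max A,\qquad S=A+A,\qquad X=|S|-2\alpha,\qquad w=w(A).$$

Call A, or any translate of A, *critical* if

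$$\alpha<D/2,\qquad X<D/2,\qquad X<4\alpha/3.$$

Lemma 3 gives X ≥ min(D−α, α). So if X is smaller than the first three terms of the minimum in Theorem 2, then α ≤ X < D/2 and A is critical. It remains to prove the following.

> **Goal.** Every critical set satisfies w ≤ X.

For the rest of this section A is critical. Let Ã = A+Dℤ, and let S̄ be the image of S in ℝ/Dℤ. Since S contains both A and A+D,

$$|\bar S|\le |S|-\alpha=\alpha+X.\tag{2}$$

A *cut* is a set Q = Ã∩[x,y], where (y−D, x) is a gap of Ã. Every cut has measure α. The least diameter of a cut is w, because the gaps of Ã are the translates of those of A.

Let Q be a cut, and let U ⊂ Q be nonempty and compact with diam U + diam Q ≤ D. Then Q+U lies in an interval of length D, so |Q+U| ≤ |S̄|. By (2) and Lemma 3,

$$X\ \ge\ \min\big(\operatorname{diam}Q-\alpha+|U|,\ \ 2|U|\big).\tag{3}$$

**Lemma 4.** *No two points of a critical set differ by D/2.*

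*Proof.* Put h = D/2, and let π: ℝ → ℝ/hℤ be the projection. Let U be the union and T the intersection of A∩[0,h] and (A∩[h,D])−h. Then |U|+|T| = α < h. Suppose that T ≠ ∅.

Each point of π(U+U) has a preimage in S̄. Each point of π(U+T) has two, since t, t+h ∈ A for t ∈ T. By (1) and (2),

$$\alpha+X\ \ge\ \min(h,2|U|)+\alpha.$$

As X < h, we obtain 2|U| ≤ X < 4α/3. Hence |T| > α/3, and also 2|T| ≤ 2|U| < h.

Now count preimages in S itself. The points of π(U+U), π(U+T), π(T+T) and π(T) have at least 1, 2, 3 and 4 preimages respectively. For the last two, use t+t′+{0,h,2h} ⊂ S and {t,t+h}+{0,D} ⊂ S. By (1),

$$|S|\ \ge\ 2|U|+\alpha+2|T|+|T|\ =\ 3\alpha+|T|\ >\ 10\alpha/3.$$

This contradicts X < 4α/3. ∎

**Lemma 5.** *If A is critical and w ≤ α+X/2, then w ≤ X.*

*Proof.* Let Q be a cut of diameter w, and put x = min Q. If w ≤ D/2, then (3) with U = Q gives X ≥ min(w, 2α), so w ≤ X.

Suppose instead that w = D/2+ε with ε > 0. Then

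$$\varepsilon\le\alpha+X/2-D/2<\alpha-X/2.$$

Put U = Q∩[x+ε, x+D/2]. By Lemma 4, the parts of Q in [x, x+ε] and [x+D/2, x+D/2+ε] have total measure at most ε. Thus |U| ≥ α−ε > X/2. Since diam U + w ≤ D, inequality (3) gives

$$X\ge\min(w-\varepsilon,\ 2|U|)=\min(D/2,\ 2|U|)>X,$$

which is absurd. ∎

## 3. Runs

Let E be a simple set, or the periodic set Ã for a critical A. Let G = G_E be a continuous function with slope 1 on E and slope −1 off E. Thus

$$G(y)-G(x)=2|E\cap[x,y]|-(y-x)\qquad(x\le y).$$

In both cases G tends to +∞ at −∞ and to −∞ at +∞.

A *start* is a point c ∈ E with G(x) > G(c) for all x < c. For a start c, put z = inf{x > c : G(x) < G(c)}. The *run* at c is E∩[c,z]. Its *mass* m is its measure, so z = c+2m. Its *height* is the maximum of G−G(c) on [c,z]. The height is positive and at most m.

The next start is the first point of E after z. So the intervals [c,z] are disjoint and the runs partition E. We will use the following fact.

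> **(R)** If x < y and G ≥ G(x) on [x,y], then E∩[x,y] lies in a single run.

Indeed, it lies in the run that starts at the leftmost minimum point of G on (−∞,x]. Two consequences follow. The largest height of a run equals the maximum of G(y)−G(x) over x ≤ y. Also, every run of a critical set A is contained in a run of Ã.

The *backward runs* of E are the reflections of the runs of −E.

A *normalised run* is a run translated to start at 0. If U is one, of mass m, then 0 ∈ U ⊂ [0,2m], and

$$g_U(x):=2|U\cap[0,x]|-x\ \ge\ 0\qquad(0\le x\le 2m).$$

Let U, V be normalised runs, and let x ∉ U+V and 0 ≤ y ≤ x. Then V∩[0,y] and (x−U)∩[0,y] are disjoint closed sets. Hence

$$g_V(y)+g_U(x)-g_U(x-y)\le0,\qquad\text{with strict inequality if }y=x.\tag{4}$$

The inequality is strict for y = x because both sets are then nonempty and [0,x] is connected.

The next two lemmas estimate U+V, first by heights and then by masses.

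**Lemma 6.** *Let U be a normalised run of mass m and height h, and let V be a normalised run of height t. Put Y = [0,2m]∖(U+V).*

*(a) If h ≤ t, then |Y| = 0.*

*(b) If h ≥ t, then |Y| ≤ max(h−t, m−2t).*

*Proof.* Write g = g_U, and choose L with g_V(L) = t. Then g_V ≥ 0 on [0,L]. Let x ∈ Y. The strict case of (4) shows that x > L, and then (4) gives

$$g\ge g(x)\ \text{ on }[x-L,x],\qquad g(x-L)\ge g(x)+t.\tag{5}$$

In particular 0 ≤ g ≤ h−t on Y. Since g has finitely many zeros, (a) follows.

For (b), note that Y is a finite union of intervals and is disjoint from U, so g has slope −1 on Y. If the restriction of g to Y is nonincreasing, then |Y| ≤ h−t.

Otherwise there are x < x′ in Y with g(x) < g(x′). By (5), x′−L > x. Let [x₀,x₁] be either [0,x] or [x,x′], and let P be the maximum of g on it. In both cases (5) gives

$$g(x_0)\le g(x_1)\le P-t.$$

No y ∈ [x₀,x₁] with g(y) > P−t belongs to Y. For such a point, (5) would give first y−L > x₀ and then g(y−L) > P.

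Since g descends from P to P−t inside [x₀,x₁], this interval contains a set of measure at least t that avoids both U and Y. This holds for both intervals, and |[0,2m]∖U| = m. So |Y| ≤ m−2t. ∎

Part (a) of the next lemma is an inequality of the same type as Mann's theorem.

**Lemma 7.** *Let U, V be normalised runs of masses m, m′. Let u = max U and v ≥ 2m. Then*

*(a) |(U+V)∩[0,v]| ≥ m + min(v/2, m′);*

*(b) |(U+U)∩[0,v]| ≥ m + min(v/2, u).*

*Proof.* We may assume m′ ≥ m, since the other case of (a) follows by exchanging U and V. For (b) take V = U. Put F(v) = |(U+V)∩[0,v]|.

By the strict case of (4), [0,2m] ⊂ U+V. So both claims hold at v = 2m. The function F has slope 1 on U+V, while the right-hand sides have slope at most 1/2. By continuity it suffices to treat v ∉ U+V.

Since U+V contains [0,u] and u+V,

$$F(v)\ge u+|V\cap[0,v-u]|.\tag{6}$$

(a) The set V∩[v−u,v] is disjoint from v−U, so it has measure at most u−m. Hence

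$$F(v)\ge m+|V\cap[0,v]|\ge m+\min(v/2,m').$$

(b) If v ≥ 2u, then (6) gives F(v) ≥ u+m. If v < 2u, then U∩[v−u,u] is disjoint from its reflection in v/2, so it has measure at most u−v/2. Now (6) gives F(v) ≥ m+v/2. ∎

## 4. A heavy run forces the structure

For critical A, call a run or backward run of Ã *heavy* if its mass exceeds 2α/3.

**Proposition 8.** *If A is critical and Ã has a heavy run or a heavy backward run, then w ≤ X.*

*Proof.* After reflecting A if necessary, Ã has a heavy run. The starts of Ã form a D-periodic set. List consecutive starts as c₀ < c₁ < … < c_k = c₀+D, with masses m_i and spacings v_i = c_{i+1}−c_i ≥ 2m_i. Choose c₀ so that m = m₀ > 2α/3, and note that 2m > X. Let U be the run at c₀ and u its diameter.

The intervals c₀+[c_i,c_{i+1}], for 0 ≤ i < k, tile one period of Ã+Ã. On the first, apply Lemma 7(b) to U. On each of the others, apply Lemma 7(a) to the run at c_i and the run U. Since m₀+…+m_{k−1} = α, inequality (2) gives

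$$X\ \ge\ \min(v_0/2,\,u)+\sum_{i=1}^{k-1}\min(v_i/2,\,m).$$

The first term is at least m. As X < 2m, we must have v_i/2 < m for 1 ≤ i < k. Therefore

$$X\ge\min(v_0/2,\,u)+(D-v_0)/2.$$

Since X < D/2, this forces u < v₀/2.

The set Q = Ã∩[c₁−D, c₀+u] is a cut containing U, and

$$\operatorname{diam}Q+\operatorname{diam}U=D-v_0+2u<D.$$

So (3) applies. As X < 2m, it gives

$$w\le\operatorname{diam}Q\le\alpha+X-m<\alpha+X/2.$$

Lemma 5 finishes the proof. ∎

## 5. Lower bounds on the line

For a simple set B define its *deficit*

$$\sigma(B)=4|B|-|B+B|.$$

Let its runs have starts c₀ < … < c_n, masses m_i and heights h_i. Put p = max h_i.

A *core* of B is an interval [a,b] with G(b)−G(a) = p that is maximal under inclusion among such intervals. (From here on, b denotes an endpoint.) For a core:

* G(a) ≤ G ≤ G(b) on [a,b];
* G(x) > G(a) for x < a, and G(x) < G(b) for x > b.

So a starts a run of height p, and b starts a backward run of height p. Both contain B∩[a,b].

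**Lemma 9.**

*(a) For a core [a,b], we have |(B+B)∩(−∞,2a]| ≥ 4|B∩(−∞,a]|. Moreover σ(B) ≤ 2p.*

*(b) Suppose h₀ = p and n ≥ 1. Let t be the largest of h₁,…,h_n, attained by the run at c ∈ {c₁,…,c_n}. Then*

$$\sigma(B)\ \le\ \sigma(B\cap[c,\infty))+\max(p-t,\ m_0-2t)\ \le\ \max(p+t,\ m_0).$$

*(c) σ(B) ≤ h_n + max_i m_i.*

*(d) σ(B) ≤ |B| + max(0, 2|B|−diam B).*

*Proof.* For i < k, the intervals

$$c_i+[c_l,c_{l+1}]\quad\text{and}\quad c_k+[c_l,c_{l+1}]\qquad(i\le l<k)$$

tile [2c_i,2c_k]. In the tile c_j+[c_l,c_{l+1}] we count the sums of the runs l and j. Define

$$\Lambda(i,k)=4(m_i+\dots+m_{k-1})-|(B+B)\cap[2c_i,2c_k]|.$$

Thus Λ(i,k) is the total shortfall when each tile with index l is expected to contribute 2m_l. It is additive: Λ(i,j)+Λ(j,k) = Λ(i,k). We put Λ(i,i) = 0.

(a) Write a = c_j. Consider the indices i ≤ j with h_i ≥ h_l for all l < i. They include 0 and j. If i < k are consecutive such indices, then h_l ≤ h_i ≤ h_k for i ≤ l < k. Lemma 6(a) then gives Λ(i,k) ≤ 0. Summing gives Λ(0,j) ≤ 0, which is the first claim.

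By reflection, |(B+B)∩[2b,∞)| ≥ 4|B∩[b,∞)|. The strict case of (4), applied to the run at a, gives [2a,a+b] ⊂ B+B. By reflection, [a+b,2b] ⊂ B+B. Finally 2(b−a) = 4|B∩[a,b]|−2p. Adding the three parts gives σ(B) ≤ 2p.

(b) Write c = c_k. By Lemma 6(a), each tile of [2c₀,2c_k] contributes at least 2m_l, except possibly c_k+[c₀,c₁]. By Lemma 6(b), that tile falls short by at most max(p−t, m₀−2t). This proves the first inequality. The second follows because σ(B∩[c,∞)) ≤ 2t by (a).

(c) Suppose that m_l ≤ min(m_i,m_k) for all i < l < k. By Lemma 7(a), each tile of [2c_i,2c_k] contributes at least 2m_l, except that c_k+[c_i,c_{i+1}] may contribute only m_i+min(m_i,m_k). Hence

$$\Lambda(i,k)\le\max(0,\ m_i-m_k).\tag{7}$$

Let m_j be a largest mass. Take the indices i ≤ j whose mass is at least every earlier mass, followed by the indices i ≥ j whose mass is at least every later mass. This chain goes from 0 to n through j, and (7) applies to each consecutive pair. Along the chain, the masses are nondecreasing up to j and nonincreasing afterwards. So Λ(0,n) ≤ m_j−m_n.

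The last run has diameter at least 2m_n−h_n. By Lemma 7(b),

$$|(B+B)\cap[2c_n,\infty)|\ge 3m_n-h_n.$$

Therefore σ(B) ≤ (m_j−m_n)+(m_n+h_n).

(d) This is Lemma 3 with Q = U = B. ∎

## 6. Proof of Theorem 2

Let A be critical. Write G = G_A, let p be the largest height of a run of A, and put s = σ(A) = 2α−X. By criticality and Lemma 9(a),

$$2\alpha/3<s\le2p.$$

In particular

$$p>\alpha/3\qquad\text{and}\qquad s>\alpha-p.\tag{8}$$

Any run or backward run of Ã with mass at least s is heavy. We first treat a special case.

**Proposition 10.** *If A is critical and its first run has height p, then w ≤ X.*

*Proof.* Let m₀,…,m_n be the masses of the runs of A. If n = 0, then A lies in a single run of Ã, which is heavy.

Let n ≥ 1, and let m_j be a largest mass. By Lemma 9(c), s ≤ m_j+h_n. Also h_n ≤ m_n and h_n ≤ p ≤ m₀. If 0 < j < n, then

$$s\le m_j+m_n\le\alpha-m_0\le\alpha-p,$$

contrary to (8). So j = 0 or j = n, and in either case s ≤ m₀+m_n.

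The last run of A ends at D, where the translate by D of the first run begins. By (R), these two sets lie in a single run of Ã. Its mass is at least m₀+m_n ≥ s, so it is heavy. In both cases Proposition 8 applies. ∎

Now let A be any critical set, and fix a core [a,b]. Let m be the mass of the run of A at a, and m′ the mass of the backward run of A at b. If either mass exceeds 2α/3, Proposition 8 finishes the proof. So assume

$$m,\ m'\ \le\ 2\alpha/3\ <\ s.\tag{9}$$

Put σ_L = σ(A∩[0,b]) and σ_R = σ(A∩[a,D]). Both are at most 2p by Lemma 9(a). The sumsets of these two pieces can overlap only inside [2a,2b], which has length 4|A∩[a,b]|−2p. Hence

$$s\le\sigma_L+\sigma_R-2p.\tag{10}$$

Call the part of A to the right of the run at a the *right remainder*. Call the part to the left of the backward run at b the *left remainder*.

Suppose the right remainder is nonempty. Let t be the largest height of a run in it, and let c be the start of such a run. By (10) and Lemma 9(b),

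$$s\le\sigma_R\le\max(p+t,\,m).$$

Since m < s, we have m < p+t. Lemma 9(b) therefore reads

$$\sigma_R\ \le\ \sigma(A\cap[c,D])+p-t\ \le\ p+t.\tag{11}$$

The reflected statement holds if the left remainder is nonempty. In that case σ_L ≤ p+t′, where t′ is the largest height of a backward run in the left remainder.

### Step 1. Exactly one remainder is empty

If both are empty, then

$$m+m'=\alpha+|A\cap[a,b]|\ge\alpha+p>4\alpha/3,$$

contrary to (9).

If neither is empty, then (10) and (11) give s ≤ t+t′. The core and the two remainders are disjoint, and t, t′ ≤ p. So

$$\alpha\ge p+t+t'\ge\tfrac32(t+t')\ge\tfrac32s,$$

contrary to s > 2α/3.

After reflecting A if necessary, we may assume that the left remainder is empty and the right one is not. Then G ≤ G(b) on [0,b], and m′ = |A∩[0,b]|. Put

$$d=G(0)-G(a),\qquad \mu=|A\cap[c,D]|,\qquad \theta=\max(0,\ G(D)-G(c)).$$

Note that 0 ≤ d ≤ p. Lemma 9(d) gives σ_L ≤ m′+p−d and σ(A∩[c,D]) ≤ μ+θ. Combining these with (10), (11) and m′+μ ≤ α, we obtain

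$$s\le\alpha-d-t+\theta.\tag{12}$$

We also have s ≤ σ_R ≤ p+t.

### Step 2. The case G(D) ≥ G(c)

By (8) and (12), t−θ < p−d. Let G̃ be the function attached to Ã that agrees with G on [0,D]. For x ∈ [c,D] we have G(x) ≤ G(c)+t, so

$$\tilde G(x-D)=G(x)-G(D)+G(0)\le t-\theta+G(0)<p-d+G(0)=G(b).$$

Thus G̃ ≤ G̃(b) on all of [c−D,b]. By the reflected form of (R), the set Ã∩[c−D,b] lies in one backward run. Its measure is m′+μ ≥ p+t ≥ s. This backward run is heavy, and Proposition 8 gives w ≤ X.

### Step 3. The case G(D) < G(c)

Now θ = 0, so (12) gives

$$d<\alpha/3.\tag{13}$$

We remove the part of A to the left of the core. Put τ = |A∩[0,a]|, so that a = 2τ+d. We claim that

$$|S\cap[0,2a]|\ \ge\ 2\tau+\max(2\tau,\ a/2).\tag{14}$$

The lower bound 4τ is Lemma 9(a). So suppose a/2 > 2τ. Then 2τ < d, and hence a < 2d ≤ 2p ≤ 2m.

Let 0 = c₀ < … < c_j = a be the starts of A up to a, with masses m_l. Each spacing c_{l+1}−c_l is less than 2m. Lemma 7(a), applied to the runs at c_l and at a, gives

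$$|S\cap(a+[c_l,c_{l+1}])|\ge m_l+\tfrac12(c_{l+1}-c_l).$$

Summing over l < j gives |S∩[a,2a]| ≥ τ+a/2. Also |S∩[0,a]| ≥ τ, since A ⊂ S. This proves (14).

Let A′ = A∩[a,D]. It is simple, with measure α′ = α−τ and diameter D′ = D−a. Put X′ = |A′+A′|−2α′. Since A′+A′ ⊂ S∩[2a,2D], inequality (14) gives

$$X'\le X-\max(2\tau,\ a/2).$$

It follows that X′ < D′/2 and X′ < 4α′/3. Moreover

$$2\alpha'-D'=G(D)-G(a)<G(c)-G(a)<0.$$

So A′ is critical. Its first run has the largest height, so Proposition 10 gives w(A′) ≤ X′.

To cover A, extend the first of the two intervals covering A′ to the left by a. Using (13) and X < 4α/3, we get

$$w\ \le\ a+w(A')\ \le\ 2\tau+d+X'\ \le\ X+d\ <\ X+\alpha/3\ <\ \alpha+X/2.$$

Lemma 5 now gives w ≤ X. This proves the Goal, and with it Theorems 2 and 1. ∎

## 7. A consequence for integers, and what remains open

Let A be a finite set of integers. The set A+[0,1] has measure #A, and its sumset has measure #(A+A+{0,1}). Theorem 1 therefore gives the following, with no lower bound on k.

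**Corollary 11.** *Let A be a set of k integers with #(A+A+{0,1}) = 3k+b, where 0 ≤ b < k/3. Then A lies either in a block of at most 2k+2b consecutive integers, or in two such blocks with at most k+b elements in total.*

Here #(A+A+{0,1}) equals #(A+A) plus the number of maximal blocks of consecutive integers in A+A. That number can be comparable to k. So the corollary does not settle Freiman's conjecture for integers, where progressions of arbitrary difference must be handled. Nor do we prove the 3k−4 conjecture in the circle: Lemmas 4 and 9 use the fact that A lies on the line.

## References

[CdR] P. Candela and A. de Roton, *On sets with small sumset in the circle*, arXiv:1709.04501.

[dR] A. de Roton, *Small sumsets in ℝ: a continuous 3k−4 theorem*, arXiv:1605.04597.

[EGM] S. Eberhard, B. Green and F. Manners, *Sets of integers with no large sum-free subset*, Ann. of Math. 180 (2014), 621–652.

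[FGY] L. Franchi, W. T. Gowers and F. Yip, *Product-free subsets of (0,1)*, arXiv:2607.06073.

[Fr] G. A. Freiman, *Foundations of a Structural Theory of Set Addition*, Transl. Math. Monographs 37, Amer. Math. Soc., 1973.

[Gr] D. J. Grynkiewicz, *The 3k−4 theorem modulo a prime: high density for A+B*, arXiv:2402.15028.

[Ji] R. Jin, *Freiman's inverse problem with small doubling property*, Adv. Math. 216 (2007), 711–752.

[JM] Y. Jing and A. Mudgal, *A structure theorem for sets with doubling 4+δ*, arXiv:2604.25893.

[Kn] M. Kneser, *Summenmengen in lokalkompakten abelschen Gruppen*, Math. Z. 66 (1956), 88–110.

[Ra] D. Raikov, *On the addition of point-sets in the sense of Schnirelmann*, Mat. Sbornik 5(47) (1939), 425–440.

[Ru] I. Z. Ruzsa, *Diameter of sets and measure of sumsets*, Monatsh. Math. 112 (1991), 323–328.

[vHK] P. van Hintum and P. Keevash, *Locality in sumsets*, arXiv:2304.01189.
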